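\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Transference for $L^\infty$-Khinchin sequences]
{A short proof of the transference principle for $L^\infty$-Khinchin sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence $(\lambda_n)$ of distinct positive integers is $L^\infty$-Khinchin when the averages $\frac1n\sum_{k\le n}f(\lambda_kx)$ tend almost everywhere to $\int f$ for each bounded measurable function $f$ on the circle. Fan, Fan and Li characterized these sequences through the maximal operators of all measure-preserving $(\N,\cdot)$-actions. Their proof rests on the Rokhlin lemma of Avila and Candela and on the Bellow--Jones principle. We give a short, self-contained proof which uses neither. The Rokhlin tower is replaced by an almost equivariant map, obtained by taking the minimum of a random labelling over the divisors of an integer. The Bellow--Jones principle is replaced by positivity.
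\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix a sequence $\Lambda=(\lambda_n)_{n\ge1}$ of distinct positive integers, in any order, and write $\m$ for Lebesgue measure on $\T=\R/\Z$. One calls $\Lambda$ an \emph{$L^\infty$-Khinchin sequence} if every $f\in L^\infty(\T)$ satisfies
\begin{equation}\label{eq:K}
\Lambda_nf(x):=\frac1n\sum_{k=1}^nf(\lambda_kx)\longrightarrow\int_\T f\,d\m
\qquad\text{for $\m$-a.e. }x.
\end{equation}
For continuous $f$, this convergence always holds, by a theorem of Weyl \cite{Weyl}. For bounded $f$ it depends on the sequence. It holds for $(2^n)$ by the ergodic theorem. It fails for $(n)$, as Marstrand \cite{Marstrand} showed in answer to Khinchin \cite{Khinchin}, and it fails for $(2^n+1)$, see \cite{GZ,FFL}. Fan, Fan and Li \cite{FFL} recently derived many negative results from a single transference principle. The aim of this note is to prove that principle in a simpler way.

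\smallskip
{\em Notation and Convention.} Let $\N=\{1,2,\ldots\}$. An \emph{action} is a family $\gamma=(\gamma^n)_{n\in\N}$ of measure-preserving maps of a probability space $(Y,\sigma)$, not necessarily invertible, with $\gamma^1=\mathrm{id}$ and $\gamma^m\circ\gamma^n=\gamma^{mn}$. It is \emph{free} if $\gamma^my\ne\gamma^ny$ for a.e.\ $y$ whenever $m\ne n$. Put
\[
\Lambda_n^\gamma g:=\frac1n\sum_{k=1}^ng\circ\gamma^{\lambda_k},\qquad
\Lambda_J^{\gamma,*}g:=\max_{n\le J}|\Lambda_n^\gamma g|,\qquad
\Lambda^{\gamma,*}g:=\sup_{n\ge1}|\Lambda_n^\gamma g|.
\]
With $B_\infty(Y)$ denoting the closed unit ball of $L^\infty(Y)$, the \emph{modulus of continuity} of the maximal operator is
\[
\D_\delta(\Lambda^{\gamma,*}):=\sup\bigl\{\|\Lambda^{\gamma,*}g\|_1:\ g\in B_\infty(Y),\ \|g\|_1<\delta\bigr\}\qquad(\delta>0).
\]
For the \emph{Khinchin action} $x\mapsto nx$ on $(\T,\m)$ we drop the superscript $\gamma$. The number of divisors of $n$ is $\tau(n)$.

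\smallskip
The principle reads as follows.

\begin{theorem}[Fan--Fan--Li, {\cite[Theorem~1.1]{FFL}}]\label{thm:main}
For a sequence $\Lambda$ of distinct positive integers, these three conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\Lambda$ is $L^\infty$-Khinchin.
\item[\textup{(ii)}] $\sup_\gamma\D_\delta(\Lambda^{\gamma,*})\to0$ as $\delta\to0$, the supremum being over all actions on all probability spaces.
\item[\textup{(iii)}] There is a free action $\alpha$ on an atomless standard probability space for which $\D_\delta(\Lambda^{\alpha,*})\to0$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

The main point is (iii)$\Rightarrow$(ii), an analogue of Conze's principle for $\Z$-actions \cite{Conze}. We obtain it from the following comparison, which is the estimate of \cite[Section~3]{FFL} with a factor $2$ removed.

\begin{theorem}\label{thm:comparison}
Let $\alpha$ be a free action on a standard probability space, and let $\gamma$ be any action. Then
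\[
\D_\delta(\Lambda^{\gamma,*})\le\D_\eta(\Lambda^{\alpha,*})+\frac\delta\eta\qquad(\delta,\eta>0).
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{FFL}. It treats $\N_0^d$-actions first, then passes to infinitely many generators, and finally returns to $(\N,\cdot)$. It relies on three outside results: the Rokhlin lemma for commuting endomorphisms of Avila and Candela \cite{AC}, the Banach principle in $L^\infty$ of Bellow and Jones \cite{BJ}, and a mean convergence theorem from \cite{FFQQ}. The first is the most substantial. Its proof builds towers of small measure and then enlarges them by two extremal arguments.

We use none of these results, and we work with $(\N,\cdot)$ throughout. The transference needs only a function $a\colon X\to\N$ such that, for finitely many prescribed $k$,
\[
a(\alpha^kx)=k\,a(x)\quad\text{for most }x.
\]
Such a function can be produced in one step (Lemma~\ref{lem:key}). Cut $X$ into small cells and rank the cells at random. Among the divisors $m$ of a large integer $Q$, take the one for which $\alpha^mx$ has the lowest rank, and put $a(x)=Q/m$. Replacing $x$ by $\alpha^kx$ changes only a small proportion of the competing points, so the winning point usually stays the same.

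The ingredients have a history. For free actions of amenable \emph{groups}, the statement of Lemma~\ref{lem:key} is due to Bowen and Tucker-Drob \cite[Theorem~3.1]{BT}. They deduce it from a Rokhlin lemma, and they use it to copy one action into another much as we do in \eqref{eq:h}. The copying of orbits goes back to Calder\'on \cite{Calderon}, and the Markov-type step that ends the proof of Theorem~\ref{thm:comparison} follows \cite{FFL}. That two nearly equal sets usually have the same minimum in a random order is the principle of min-wise hashing \cite{BCFM}. Random labels on the cells of a fine partition occur in the first step of \cite{AC} and in the work of Ab\'ert and Weiss \cite{AW}. Related random constructions from F\o lner sets appear in work of Elek and Tim\'ar \cite{ET}. What we add is the direct proof of Lemma~\ref{lem:key}, which allows non-invertible maps and needs no tower, and the resulting short route to Theorem~\ref{thm:main}.

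Section~\ref{sec:char} relates the Khinchin property to $\D_\delta(\Lambda^*)$. Section~\ref{sec:transfer} proves Theorems~\ref{thm:comparison} and~\ref{thm:main}. Section~\ref{sec:compl} contains two complements which are not needed for these proofs.

\section{Characterization of $L^\infty$-Khinchin sequences by positivity}\label{sec:char}

The next criterion is \cite[Theorem~2.2]{FFQQ}; see also \cite[Theorem~2.2]{FFL}. There it is derived from the Bellow--Jones principle. Since the operators $\Lambda_n$ are positive, the familiar device of superposing bad functions is enough.

\begin{proposition}\label{prop:char}
The sequence $\Lambda$ is $L^\infty$-Khinchin if and only if $\D_\delta(\Lambda^*)\to0$ as $\delta\to0$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Suppose that $\D_\delta(\Lambda^*)$ does not tend to $0$. Being nondecreasing in $\delta$, it then exceeds some $c>0$ for all $\delta$. Choose $g_j\in B_\infty(\T)$, $j\ge1$, with $\|g_j\|_1<2^{-j}c$ and $\|\Lambda^*g_j\|_1>c$. Passing to $|g_j|$, we may assume $g_j\ge0$. Put $f=\sup_jg_j$, so that $0\le f\le1$ and $\int f\,d\m<c$. For all $j$ and $N$,
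\[
\Lambda^*g_j\le\sum_{n<N}\Lambda_ng_j+\sup_{n\ge N}\Lambda_nf,
\qquad\text{hence}\qquad
c<N\|g_j\|_1+\int_\T\sup_{n\ge N}\Lambda_nf\,d\m .
\]
Letting $j\to\infty$ and then $N\to\infty$ gives $\int\limsup_n\Lambda_nf\,d\m\ge c>\int f\,d\m$. So \eqref{eq:K} fails for $f$.

\emph{Sufficiency.} We first recall Weyl's argument. If $e$ is a nontrivial character of $\T$, the functions $e(\lambda_kx)$ are orthonormal. Thus $\sum_j\|\Lambda_{j^2}e\|_2^2=\sum_jj^{-2}<\infty$, and $\Lambda_{j^2}e\to0$ a.e. Since $|\Lambda_ne|\le|\Lambda_{j^2}e|+2/j$ for $j^2\le n<(j+1)^2$, we get $\Lambda_ne\to0$ a.e. Hence \eqref{eq:K} holds for trigonometric polynomials.

Now let $f\in L^\infty(\T)$, scaled so that $\|f\|_\infty\le1/2$, and let $P_j$ be its Fej\'er means. They have the same integral as $f$, so
\[
\limsup_{n\to\infty}\Bigl|\Lambda_nf-\int_\T f\,d\m\Bigr|\le\Lambda^*(f-P_j)\qquad\text{a.e.}
\]
As $f-P_j\in B_\infty(\T)$ and $\|f-P_j\|_1\to0$, the right-hand side tends to $0$ in $L^1$ by hypothesis. So the left-hand side vanishes a.e.
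\end{proof}

\section{$L^\infty$-transference principle}\label{sec:transfer}

\subsection{Almost equivariant maps}

The only fact we need about a standard probability space $X$ is that there is a measurable map $\varphi\colon X\to[0,1)$ which is injective on a set of full measure.

\begin{lemma}\label{lem:key}
Let $\alpha$ be a free action on a standard probability space $(X,\mu)$. Let $L\in\N$ and $\varepsilon>0$. There are a measurable map $a\colon X\to\N$ with finitely many values and a set $G\subset X$ with $\mu(G)>1-\varepsilon$ such that
\begin{equation}\label{eq:equiv}
a(\alpha^kx)=k\,a(x)\qquad\text{for all }x\in G\text{ and all }k\mid L.
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1. Choice of parameters.} Since $\tau(L^r)$ is a polynomial in $r$, we can fix $r\ge1$ with $\tau(L^{r-1})/\tau(L^{r+1})>1-\varepsilon$. Put $Q=L^r$ and
\[
W=\{w\in\N:\ w\mid QL\},\qquad W_0=\{w\in\N:\ L\mid w,\ w\mid Q\}\subset W .
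\]
Then $|W_0|/|W|=\tau(L^{r-1})/\tau(L^{r+1})>1-\varepsilon$.

Because $\alpha$ is free and preserves $\mu$, the numbers $\varphi(\alpha^wx)$, $w\in W$, are distinct for a.e.\ $x$. Hence the set $X_N$ on which the integers $\lfloor N\varphi(\alpha^wx)\rfloor$, $w\in W$, are distinct has measure tending to $1$ as $N\to\infty$. Fix $N$ with $\mu(X_N)\,|W_0|/|W|>1-\varepsilon$.

{\em Step 2. Construction.} Given a permutation $\pi$ of $\{0,\ldots,N-1\}$, define the \emph{rank} of $x\in X$ by $R(x)=\pi(\lfloor N\varphi(x)\rfloor)$. Let $m(x)$ be the divisor $m$ of $Q$ that minimizes $R(\alpha^mx)$, the least one in case of a tie, and put
\[
a(x)=Q/m(x).
\]
For $x\in X_N$, let $w(x)$ be the unique $w\in W$ that minimizes $R(\alpha^wx)$. Put
\[
G=\{x\in X_N:\ w(x)\in W_0\}.
\]
Let $x\in G$ and $k\mid L$. The set $\{km:m\mid Q\}$ is contained in $W$ and contains $W_0$, hence contains $w(x)$. Since $R(\alpha^m(\alpha^kx))=R(\alpha^{km}x)$, it follows that $m(\alpha^kx)=w(x)/k$. For $k=1$ this says $m(x)=w(x)$. Therefore $a(\alpha^kx)=kQ/w(x)=k\,a(x)$, which is \eqref{eq:equiv}.

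{\em Step 3. Choice of $\pi$.} Take $\pi$ uniformly at random. For each fixed $x\in X_N$, the minimizer $w(x)$ is uniformly distributed on $W$, by symmetry. Thus
\[
\E\,\mu(G)=\mu(X_N)\,|W_0|/|W|>1-\varepsilon,
\]
and some $\pi$ gives $\mu(G)>1-\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}: Comparison with a free action}

\begin{proof}
Let $\alpha$ act on $(X,\mu)$ and $\gamma$ on $(Y,\sigma)$. Take a measurable $g$ on $Y$ with $|g|\le1$ and $\|g\|_1<\delta$. Fix $J\in\N$ and $\varepsilon>0$, and apply Lemma~\ref{lem:key} with $L=\lambda_1\cdots\lambda_J$. For $y\in Y$, define $h_y\in B_\infty(X)$ by
\begin{equation}\label{eq:h}
h_y(x)=g(\gamma^{a(x)}y).
\end{equation}
This is jointly measurable, as $a$ takes finitely many values. For $x\in G$ and $k\le J$, \eqref{eq:equiv} gives $h_y(\alpha^{\lambda_k}x)=g(\gamma^{\lambda_k}\gamma^{a(x)}y)$. Hence
\begin{equation}\label{eq:copy}
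\Lambda_J^{\alpha,*}h_y(x)=(\Lambda_J^{\gamma,*}g)(\gamma^{a(x)}y)\qquad(x\in G).
\end{equation}
For each fixed $x$, the map $\gamma^{a(x)}$ preserves $\sigma$. Integrating first in $y$ and then in $x$, we obtain from \eqref{eq:h} and \eqref{eq:copy}
\begin{equation}\label{eq:fubini}
\int_Y\|h_y\|_1\,d\sigma(y)=\|g\|_1,\qquad
\int_Y\|\Lambda_J^{\alpha,*}h_y\|_1\,d\sigma(y)\ge(1-\varepsilon)\|\Lambda_J^{\gamma,*}g\|_1 .
\end{equation}
On the other hand, every $h\in B_\infty(X)$ satisfies
\[
\|\Lambda_J^{\alpha,*}h\|_1\le\D_\eta(\Lambda^{\alpha,*})+\frac{\|h\|_1}{\eta}.
\]
Indeed, the first term is an upper bound if $\|h\|_1<\eta$, and otherwise the second term is at least $1$. Apply this to $h_y$, integrate in $y$ and use \eqref{eq:fubini}:
\[
(1-\varepsilon)\|\Lambda_J^{\gamma,*}g\|_1\le\D_\eta(\Lambda^{\alpha,*})+\frac\delta\eta .
\]
Let $\varepsilon\to0$, then $J\to\infty$ by monotone convergence, and take the supremum over $g$.
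\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Criteria for the Khinchin property}

\begin{proof}
(i)$\Rightarrow$(iii). The space $(\T,\m)$ is standard and atomless. The Khinchin action is free, since $mx=nx$ has finitely many solutions when $m\ne n$. By Proposition~\ref{prop:char}, this action satisfies (iii).

(iii)$\Rightarrow$(ii). Theorem~\ref{thm:comparison} with $\eta=\sqrt\delta$ gives
\[
\sup_\gamma\D_\delta(\Lambda^{\gamma,*})\le\D_{\sqrt\delta}(\Lambda^{\alpha,*})+\sqrt\delta\longrightarrow0 .
\]

(ii)$\Rightarrow$(i). Take for $\gamma$ the Khinchin action and apply Proposition~\ref{prop:char}.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Weighted averages}

The proof of Theorem~\ref{thm:comparison} uses only that each average involves finitely many of the maps and that the averages are uniformly bounded on $L^\infty$. Let $\nu_j$ be finitely supported weights on $\N$ with $C=\sup_j\sum_n|\nu_j(n)|<\infty$, and put $A^{\gamma,*}g=\sup_j|\sum_n\nu_j(n)\,g\circ\gamma^n|$. Taking for $L$ a common multiple of the elements of the supports of $\nu_1,\ldots,\nu_J$, the same proof gives
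\[
\D_\delta(A^{\gamma,*})\le\D_\eta(A^{\alpha,*})+C\delta/\eta .
\]
Through prime factorization, this yields the weighted principle \cite[Theorem~3.3]{FFL}. The proof of Lemma~\ref{lem:key} involves only divisors of powers of $L$, so it also applies to the semigroup generated by $d$ primes. The same inequality therefore holds for $\N_0^d$-actions.

\subsection{Free actions have the same modulus}

Using several independent points of $Y$ in place of one removes the error term from Theorem~\ref{thm:comparison}.

\begin{proposition}
If $\alpha$ is a free action on an atomless standard probability space, then $\D_\delta(\Lambda^{\gamma,*})\le\D_\delta(\Lambda^{\alpha,*})$ for every action $\gamma$ and every $\delta>0$. In particular,
\[
\D_\delta(\Lambda^{\alpha,*})=\D_\delta(\Lambda^*)=\sup_\gamma\D_\delta(\Lambda^{\gamma,*}).
\]
\end{proposition}

\begin{proof}
Keep $g,J,\varepsilon,L,a,G$ as in the proof of Theorem~\ref{thm:comparison}, and recall that all values of $a$ divide $Q$. The map $b(x)=\alpha^{Q/a(x)}x$ satisfies $b(\alpha^kx)=b(x)$ for $x\in G$ and $k\mid L$, by \eqref{eq:equiv}. Partition $X$ into $n$ sets of measure $1/n$, and let $Z_1,\ldots,Z_n$ be their preimages under $b$. Since $b(x)\in\{\alpha^mx:m\mid Q\}$, we have $\mu(Z_i)\le\tau(Q)/n$.

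Take independent points $y_1,\ldots,y_n$ with law $\sigma$, and put $h=h_{y_i}$ on $Z_i$. If $x\in G\cap Z_i$, then $\alpha^{\lambda_k}x\in Z_i$ for $k\le J$. So, exactly as in \eqref{eq:fubini},
\[
\E\|h\|_1=\|g\|_1<\delta,\qquad
\E\|\Lambda_J^{\alpha,*}h\|_1\ge(1-\varepsilon)\|\Lambda_J^{\gamma,*}g\|_1 .
\]
Now $\|h\|_1$ is a sum of independent variables, the $i$th of which lies in $[0,\mu(Z_i)]$. Its variance is thus at most $\sum_i\mu(Z_i)^2\le\tau(Q)/n$, and Chebyshev's inequality gives
\[
\E\|\Lambda_J^{\alpha,*}h\|_1\le\D_\delta(\Lambda^{\alpha,*})+\mathbb P(\|h\|_1\ge\delta)
\le\D_\delta(\Lambda^{\alpha,*})+\frac{\tau(Q)}{n(\delta-\|g\|_1)^2}.
\]
Let $n\to\infty$, $\varepsilon\to0$ and $J\to\infty$, in this order, and take the supremum over $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

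\bibitem{AC} A.~Avila and P.~Candela, \emph{Towers for commuting endomorphisms, and combinatorial applications}, Ann. Inst. Fourier \textbf{66} (2016), 1529--1544; arXiv:1507.07010.

\bibitem{BJ} A.~Bellow and R.~L. Jones, \emph{A Banach principle for $L^\infty$}, Adv. Math. \textbf{120} (1996), 155--172.

\bibitem{BT} L.~Bowen and R.~D. Tucker-Drob, \emph{On a co-induction question of Kechris}, Israel J. Math. \textbf{194} (2013), 209--224; arXiv:1105.0648.

\bibitem{BCFM} A.~Z. Broder, M.~Charikar, A.~M. Frieze and M.~Mitzenmacher, \emph{Min-wise independent permutations}, J. Comput. System Sci. \textbf{60} (2000), 630--659.

\bibitem{Calderon} A.~P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{Conze} J.-P. Conze, \emph{Convergence des moyennes ergodiques pour des sous-suites}, Bull. Soc. Math. France, M\'em. \textbf{35} (1973), 7--15.

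\bibitem{ET} G.~Elek and \'A.~Tim\'ar, \emph{Quasi-invariant means and Zimmer amenability}, arXiv:1109.5863; and \emph{Uniform Borel amenability}, arXiv:2408.12565.

\bibitem{FFL} A.~Fan, S.~Fan and T.~Li, \emph{$L^p$-Khinchin sequences and transference principles II}, arXiv preprint, November 2026.

\bibitem{FFQQ} A.~Fan, S.~Fan, H.~Queff\'elec and M.~Queff\'elec, paper on Khinchin sequences (2026), quoted here from \cite{FFL} and \cite{GZ}.

\bibitem{GZ} Z.~Guo and S.~Zhang, \emph{Perturbed polynomial powers and Bourgain entropy obstructions for Khintchin averages}, arXiv:2606.18041.

\bibitem{Khinchin} A.~Khintchine, \emph{Ein Satz \"uber Kettenbr\"uche, mit arithmetischen Anwendungen}, Math. Z. \textbf{18} (1923), 289--306.

\bibitem{Marstrand} J.~M. Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}, Proc. London Math. Soc. (3) \textbf{21} (1970), 540--556.

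\bibitem{Weyl} H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
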